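\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Tw}{{\bf Tw}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\id}{{\rm id}}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{exam}[subsection]{Example}

\begin{document}
\title{Twisted automorphisms of group algebras at the primes 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$ of order coprime to 6, Davydov showed that the group of twisted automorphisms of $k[G]$ is a semi-direct product of $Out(G)$ and an abelian group of anti-symmetric twists. We prove that, for every finite group, the anti-symmetric twists generate a normal subgroup satisfying the law $(xy)^3=x^3y^3$, and that this is best possible. In odd order this subgroup supplements $Out(G)$. In even order the inclusion of $Out(G)$ into the group of twisted automorphisms can be any inclusion of finite groups, even if $G$ is solvable of order coprime to 3.
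\end{abstract}

\section{Introduction}

Twisted automorphisms of a Hopf algebra were introduced in \cite{da2} to encode monoidal auto-equivalences of its category of modules. For a finite group $G$, the group $Aut_\Tw(k[G])$ of their gauge classes has two evident sources of elements. These are the outer automorphisms of $G$ and the {\em anti-symmetric twists}, which come from invariant alternating forms on abelian normal subgroups. Let $N(G)$ be the subgroup generated by the latter. The main theorem of Davydov's paper \cite{da} says that, if $|G|$ is coprime to 6, then $N(G)$ is abelian, consists of anti-symmetric twists, and
\begin{equation}\label{dav}
Aut_\Tw(k[G])=Out(G)\ltimes N(G).
\end{equation}
The same paper gives two anti-symmetric twists of order 3 which do not commute. Guillot and Kassel \cite{gk} described, for any $G$, the cosets of the class-preserving outer automorphisms in the group of invariant twists. The theory was carried over to algebraic groups in \cite{eg2} and to quasi-Hopf algebras in \cite{nw}. Here we ask what becomes of the group structure (\ref{dav}) when the primes 2 and 3 are allowed.

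Our first result (theorem \ref{main}) needs no hypothesis on $G$. The subgroup $N(G)$ is always normal and {\em 3-abelian}, that is,
$$(xy)^3=x^3y^3\quad\mbox{for all}\ x,y\in N(G).$$
In particular it is nilpotent of class at most 3, and its commutator subgroup is an elementary abelian 3-group. The involution $t$ of $Aut_\Tw(k[G])$ which transposes the tensor factors of a twist is trivial modulo $N(G)$. If $|G|$ is odd, or merely if $G$ has no anti-symmetric twist of order 2, then $Aut_\Tw(k[G])=N(G)\,Out(G)$. In this case the rows and columns of the following diagram are exact:
$$\xymatrix{ C(G) \ar[r] \ar[d] & Out(G) \ar[r] \ar[d] & Out(G)/C(G) \ar@{=}[d] \\
N(G) \ar[r] \ar[d] & Aut_\Tw(k[G]) \ar[r] \ar[d] & Out(G)/C(G) \\
\cT(G) \ar@{=}[r] & \cT(G) }$$
Here $\cT(G)$ is the pointed set of anti-symmetric twists, and $C(G)$ is the elementary abelian 3-group generated by their commutators. For order coprime to 6 this is (\ref{dav}).

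The second result (theorem \ref{converse}) is a converse. Every finite group with an involution which is trivial modulo a 3-abelian normal subgroup is an equivariant subquotient of some $Aut_\Tw(k[G])$. If the normal subgroup has odd order, then $G$ can be taken of odd order. The key example is a 3-group with three twists generating the free Burnside group of rank 3 and exponent 3. In the odd order case we do not know whether ``subquotient'' can be improved to ``isomorphic copy''.

The third result (theorem \ref{univ}) shows that for groups of even order the position of $Out(G)$ is subject to no restriction. For every finite group $\Gamma$ and every subgroup $H$ there is a solvable group $G$, of order coprime to 3, with an isomorphism of pairs
$$\bigl(Aut_\Tw(k[G]),\ Out(G)\bigr)\simeq(\Gamma,H).$$
For instance, a group without outer automorphisms can have any finite group as its group of twisted automorphisms. The closest earlier statement is Cornulier's theorem that every finite group is $Out(G)$ for a finite $G$, see \cite{sa}. As in its proof, we break the permutation symmetry of a power of a complete group. We combine this with the construction of non-isomorphic groups having equivalent monoidal categories of representations \cite{da1,eg,ik}.

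All groups $G$ are finite, and the field $k$ is algebraically closed of characteristic zero. We write $[x,y]=xyx^{-1}y^{-1}$, $[x,y,z]=[[x,y],z]$, and so on.

\section{Twisted automorphisms and triangular structures}

A {\em twist} is an invertible $F\in k[G]^{\otimes2}$ such that
$$(\Delta\otimes\id)(F)(F\otimes1)=(\id\otimes\Delta)(F)(1\otimes F),\qquad (\varepsilon\otimes\id)(F)=(\id\otimes\varepsilon)(F)=1.$$
Let $k[G]_F$ be the algebra $k[G]$ with the coproduct $F^{-1}\Delta(\cdot)F$. A {\em twisted automorphism} is a pair $(f,F)$, where $f:k[G]\to k[G]_F$ is an isomorphism of Hopf algebras. Such pairs form a group under
$$(f,F)(f',F')=(ff',\,F\cdot(f\otimes f)(F')).$$
For a unit $u$ with $\varepsilon(u)=1$ put $\partial u=(u\otimes u)\Delta(u)^{-1}$. The pairs $(Ad\,u,(\partial u)^{-1})$ form a normal subgroup, and $Aut_\Tw(k[G])$ is the quotient. Since $\Delta$ is cocommutative, $t(f,F)=(f,F_{21})$ defines an automorphism of $Aut_\Tw(k[G])$ with $t^2=1$.

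A twist $F$ is {\em invariant} if it commutes with $\Delta(G)$. We then write $\overline F$ for the class of $(\id,F)$. If $u$ normalises $G$, then $\partial u$ is invariant and $\overline{\partial u}$ is the class of $(Ad\,u,1)$. In particular $\overline{\partial u}=1$ for central $u$.

For an abelian normal subgroup $A$ we identify $k[A]$ with the algebra of functions on the character group $\hat A$, and denote the minimal idempotents by $p_\chi$. Then
$$(\partial u)(\chi,\psi)=u(\chi)u(\psi)u(\chi\psi)^{-1}.$$
Every normalised symmetric 2-cocycle on $\hat A$ has this form, with $u$ unique up to a factor from $A$. For $g\in G$ put
$$\chi^g(a)=\chi(gag^{-1}),\qquad \chi_g(a)=\chi([g,a]),\qquad\mbox{so that}\quad\chi^g=\chi\chi_g.$$

We use two known facts.
\begin{itemize}
\item[(F1)] Every symmetric twist ($F_{21}=F$) on a group algebra equals $(\partial u)^{-1}$ for some $u$. This is the uniqueness of the symmetric fibre functor \cite[Theorem 3.2]{dm}. Hence the classes of pairs with symmetric $F$ form the subgroup $Out(G)\subset Aut_\Tw(k[G])$.
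\item[(F2)] The triangular structures on $k[G]$ with trivial Drinfeld element are the elements
$$F_{(A,b)}=\sum_{\chi,\psi\in\hat A}b(\chi,\psi)\,p_\chi\otimes p_\psi,$$
where $A$ is an abelian normal subgroup and $b$ is a non-degenerate $G$-invariant alternating bi-multiplicative form on $\hat A$. Different pairs $(A,b)$ give different elements. See \cite[Section 5]{da} and \cite[Section 4]{gk}.
\end{itemize}
We denote the set in (F2) by $\cT(G)$ and call its elements {\em anti-symmetric twists}. They are invariant twists with $R_{21}=R^{-1}$. A degenerate form also gives an element of $\cT(G)$, as one sees by dividing $\hat A$ by the radical. So $\cT(G)$ is closed under powers. The order of $F_{(A,b)}$, for non-degenerate $b$, is the exponent of $A$. We say that a prime $p$ is {\em symplectic} for $G$ if $\cT(G)$ has an element of order $p$. Equivalently, $G$ has a non-trivial elementary abelian normal $p$-subgroup with an invariant symplectic form. Put
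$$X(G)=\{\overline R\ |\ R\in\cT(G)\},\qquad N(G)=\langle X(G)\rangle.$$

Twisting preserves triangularity and the triviality of the Drinfeld element. So $Aut_\Tw(k[G])$ acts on $\cT(G)$ by
$$(f,F)\cdot R=F_{21}\,(f\otimes f)(R)\,F^{-1}.$$
By (F1) the stabiliser of $1$ is $Out(G)$. Multiplying out the pairs gives, for $\gamma\in Aut_\Tw(k[G])$ and $R,S\in\cT(G)$,
\begin{equation}\label{act}
\overline{\gamma\cdot R}=t(\gamma)\,\overline R\,\gamma^{-1},\qquad \overline S\cdot R=S^{-1}RS^{-1}.
\end{equation}

\begin{lem}\label{normal}
The subgroup $N(G)$ is normal and contains all elements $t(\gamma)\gamma^{-1}$. If $x,y\in X(G)$, then $t(x)=x^{-1}$ and $xyx\in X(G)$.
\end{lem}
\begin{proof}
By (\ref{act}) we have $t(\gamma)\gamma^{-1}=\overline{\gamma\cdot1}$ and $\gamma\overline R\gamma^{-1}=(\overline{\gamma\cdot1})^{-1}\,\overline{\gamma\cdot R}$. The remaining claims follow from $R_{21}=R^{-1}$ and the second formula in (\ref{act}).
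\end{proof}

\section{Cubic class-preserving automorphisms}

Let $B$ be an abelian normal subgroup of $G$, and let $c$ be a $G$-invariant symmetric tri-multiplicative form on $\hat B$. Then
$$\sigma_c(\chi,\psi)=c(\chi,\chi,\psi)\,c(\chi,\psi,\psi)$$
is a symmetric 2-cocycle, because $\sigma_c(\chi,\psi)\sigma_c(\chi\psi,\xi)$ is symmetric in its three arguments. So $\sigma_c=\partial u$ for some $u\in k[B]$. Since $\partial u$ is invariant, $[u,g]$ is group-like for $g\in G$, and hence lies in $B$. Thus $\phi(g)=ugu^{-1}=[u,g]g$ is an automorphism of $G$. It fixes the centre of $k[G]$, so it preserves conjugacy classes. We call $\phi$ {\em cubic}, after an example in \cite[Section 4]{da}. Its class in $Out(G)$ is $\overline{\sigma_c}$.

The freedom in the choice of $u$ can be used as follows.

\begin{lem}\label{choice}
Let $A$ be any abelian normal subgroup of $G$. Then $u$ can be chosen so that $[u,g]\in C_B(A)$ for all $g\in G$. If $|B|$ is odd, we can also arrange that
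\begin{equation}\label{value}
\chi([u,a])=c(\chi,\chi,\chi_a),\qquad a\in A,\ \chi\in\hat B.
\end{equation}
\end{lem}
\begin{proof}
Let $P\subset\hat B$ be generated by all $\chi_a$ with $\chi\in\hat B$, $a\in A$. It is the annihilator of $C_B(A)$ and is $G$-stable. Since $[A,B]\subset A\cap B\subset C_B(A)$, the group $A$ fixes $P$ pointwise. For $\eta,\eta'\in P$, invariance of $c$ gives $c(\chi\chi_a,\eta,\eta')=c(\chi,\eta,\eta')$. Hence $c$ is trivial on $P\times P\times P$, and $u|_P$ is a character of $P$. Multiplying $u$ by an element of $B$, we make $u|_P=1$. Then for $\eta\in P$ and $g\in G$
$$\eta([u,g])=u(\eta)u(\eta^g)^{-1}=1,$$
which is the first claim.

Now let $\eta=\chi_a$. Since $u(\eta)=1$, we have $\chi([u,a])=u(\chi)u(\chi\eta)^{-1}=\sigma_c(\chi,\eta)$. Invariance under $a$ gives $c(\chi\eta,\chi\eta,\eta)=c(\chi,\chi,\eta)$, that is, $c(\chi,\eta,\eta)^2=1$. For odd $|B|$ this proves (\ref{value}).
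\end{proof}

\begin{prop}\label{cubic}
The classes of all cubic automorphisms generate an elementary abelian 3-subgroup of $Out(G)$.
\end{prop}
\begin{proof}
We have $\sigma_c^3=\partial v$ with $v(\chi)=c(\chi,\chi,\chi)^{-1}$. The function $v$ is $G$-invariant, so it is central in $k[G]$. Hence $\overline{\sigma_c}^{\,3}=1$.

Let $\phi,\phi'$ be cubic automorphisms defined by $u\in k[B]$ and $u'\in k[B']$. By lemma \ref{choice} we may change them by inner automorphisms so that $d=[u,g]\in C_B(B')$ and $d'=[u',g]\in C_{B'}(B)$ for all $g$. Then $\phi$ fixes $d'$, $\phi'$ fixes $d$, and $dd'=d'd$. Therefore $\phi\phi'(g)=d'dg=dd'g=\phi'\phi(g)$.
\end{proof}

\section{Commutators of anti-symmetric twists}

For $R=F_{(A,b)}$ let $r:\hat A\to A$ be the $G$-equivariant isomorphism defined by $\psi(r\chi)=b(\chi,\psi)$. Let $A'$ be another abelian normal subgroup, and put $B=[A,A']$, $D=C_A(A')$. Then $B\subset A\cap A'\subset D$, and $D$ is central in $AA'$. A character of $A$ trivial on $B$ is $A'$-invariant, so $r$ maps it into $D$.

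\begin{lem}\label{local}
Let $\chi,\psi\in\hat B$, let $\tilde\chi,\tilde\psi$ be their extensions to $A$, and put $e=p_\chi\otimes p_\psi\in k[B]^{\otimes2}$. Then
$$Re=\bigl((r\tilde\psi)^{-1}\otimes r\tilde\chi\bigr)\,z\,e$$
for an invertible $z\in k[D]^{\otimes2}$. Consequently conjugation by $R$ preserves $k[A']^{\otimes2}$.
\end{lem}
\begin{proof}
As a function on $\hat A\times\hat A$, the idempotent $e$ is supported on the pairs $(\tilde\chi\xi,\tilde\psi\eta)$ with $\xi,\eta$ trivial on $B$. There
$$b(\tilde\chi\xi,\tilde\psi\eta)=(\tilde\chi\xi)(r\tilde\psi)^{-1}\cdot(\tilde\psi\eta)(r\tilde\chi)\cdot b(\tilde\chi,\tilde\psi)^{-1}b(\xi,\eta).$$
Since $r\xi,r\eta\in D$, the value $b(\xi,\eta)=\eta(r\xi)=\xi(r\eta)^{-1}$ depends only on the restrictions of $\xi$ and $\eta$ to $D$. This gives the formula.

The idempotents $e$ lie in $k[A']^{\otimes2}$ and add up to 1. Both $e$ and $z$ are central in $k[AA']^{\otimes2}$. So on $k[A']^{\otimes2}e$ conjugation by $R$ agrees with conjugation by an element of $A\times A$, which preserves this subspace.
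\end{proof}

For groups of odd order the next proposition is due to Davydov \cite[Section 6]{da}. We keep his definition of the form $c$ and his argument for its symmetry. Lemma \ref{local} removes the restriction on the order.

\begin{prop}\label{comm}
Let $R_i=F_{(A_i,b_i)}\in\cT(G)$, $i=1,2$, and let $B=[A_1,A_2]$. Then
\begin{equation}\label{c}
c(\chi,\psi,\xi)=\xi([r_1\tilde\chi,r_2\tilde\psi]),
\end{equation}
where $\tilde\chi\in\hat A_1$ and $\tilde\psi\in\hat A_2$ are any extensions, is a $G$-invariant symmetric tri-multiplicative form on $\hat B$. Moreover $[R_1,R_2]=\sigma_c$, and this element commutes with $R_1$ and $R_2$.
\end{prop}
\begin{proof}
A change of extensions changes $r_1\tilde\chi$ and $r_2\tilde\psi$ by central elements of $A_1A_2$. This group has class at most 2. So $c$ is well defined and tri-multiplicative, and it is clearly invariant.

For $a\in A_2$ and $\chi,\xi\in\hat A_1$ we have $\xi^{a^{-1}}=\xi\xi_a^{-1}$. The identity $b_1(\chi^a,\xi)=b_1(\chi,\xi^{a^{-1}})$ thus becomes $b_1(\xi,\chi_a)=b_1(\chi,\xi_a)$, that is,
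$$\chi([a,r_1\xi])=\xi([a,r_1\chi]).$$
So $c$ is symmetric in its first and third arguments. Exchanging $A_1$ and $A_2$ gives symmetry in the second and third.

Apply lemma \ref{local} to $R_1$ and $R_2$. The central factors cancel in the commutator, so
$$[R_1,R_2]\,(p_\chi\otimes p_\psi)=c(\psi,\psi,\chi)\,c(\chi,\chi,\psi)\,p_\chi\otimes p_\psi.$$
Thus $[R_1,R_2]=\sigma_c$. It lies in $k[B]^{\otimes2}$, which is central in $k[A_1A_2]^{\otimes2}$.
\end{proof}

\section{The group generated by anti-symmetric twists}

Let $C(G)$ be generated by the commutators $[x,y]$ with $x,y\in X(G)$. By propositions \ref{comm} and \ref{cubic} it is an elementary abelian 3-group of class-preserving outer automorphisms.

\begin{theo}\label{main}
Let $G$ be any finite group.
\begin{enumerate}
\item The subgroup $N(G)$ is normal in $Aut_\Tw(k[G])$, and $t$ is trivial on the quotient. The group $N(G)$ is nilpotent of class at most 3, its commutator subgroup is an elementary abelian 3-group, and
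$$[g,h,h]=1,\qquad (gh)^3=g^3h^3\qquad\mbox{for all}\ g,h\in N(G).$$
\item Suppose that 2 is not symplectic for $G$. Then every element of $Aut_\Tw(k[G])$ is uniquely a product $\overline R\,\phi$ with $R\in\cT(G)$ and $\phi\in Out(G)$. The fixed subgroup of $t$ is $Out(G)$, the order of $N(G)$ is odd, and $N(G)\cap Out(G)=C(G)$.
\item Suppose that neither 2 nor 3 is symplectic for $G$. Then $N(G)=X(G)$ is abelian and $Aut_\Tw(k[G])=Out(G)\ltimes N(G)$.
\end{enumerate}
\end{theo}
\begin{proof}
Write $N$, $X$, $C$ for $N(G)$, $X(G)$, $C(G)$, and let $N=N_1\supset N_2\supset\dots$ be the lower central series.

1. The first sentence is lemma \ref{normal}. For an abelian normal subgroup $A$, the classes of invariant twists lying in $k[A]^{\otimes2}$ form an abelian group. By lemma \ref{local} it is normalised by $N$. Intersecting these groups with $N$, we see that $N$ is generated by finitely many abelian normal subgroups. By Fitting's theorem $N$ is nilpotent. It is finite, being generated by finitely many elements of finite order.

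Since $N_2=CN_3$, the group $N_2/N_3$ has exponent dividing 3. Hence so does $N_i/N_{i+1}$ for every $i\geq2$. Let $x,y,z,w\in X$. By proposition \ref{comm} we have $[x,y,y]=1$. Replace $y$ by $yzy\in X$ and expand modulo $N_4$. This gives $([x,y,z][x,z,y])^2\equiv1$, and so
\begin{equation}\label{skew}
[x,y,z]\equiv[x,z,y]^{-1}\pmod{N_4}.
\end{equation}
Since $C$ is abelian, the Jacobi identity gives
$$[x,y,z,w]\,[x,y,w,z]^{-1}\equiv[[x,y],[z,w]]=1\pmod{N_5}.$$
Thus, modulo $N_5$, the commutator $[x,y,z,w]$ is inverted by the transposition of $y,z$ and fixed by the transposition of $z,w$. The product of these transpositions has order 3, so the commutator equals its own inverse. Hence it is trivial. So $N_4=N_5$, and nilpotency gives $N_4=1$.

Now $N_2=CN_3$ is abelian, of exponent dividing 3. The triple commutator is multiplicative in each variable, so (\ref{skew}) holds for all elements of $N$. Therefore $[g,h,h]^2=1$, and so $[g,h,h]=1$. Consequently $\langle g,h\rangle$ has class at most 2, and $(gh)^3=g^3h^3[h,g]^3=g^3h^3$.

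2. All elements of $\cT(G)$ have odd order. So the nilpotent group $N$ has odd order, and $R\mapsto\overline R\cdot1=R^{-2}$ is a bijection of $\cT(G)$. As $Out(G)$ is the stabiliser of $1$, this gives the unique factorisation. For $\gamma=\overline R\phi$ we have $t(\gamma)\gamma^{-1}=\overline R^{\,-2}$. Thus $t$ fixes exactly $Out(G)$. Finally, $t$ fixes $C$ and inverts the odd order groups $N/N_2$ and $N_3$. Since $N_2=CN_3$, its fixed subgroup in $N$ is $C$.

3. Now $|N|$ is also coprime to 3, so $N_2=1$. The claim follows from part 2.
\end{proof}

To show that the theorem is sharp we need some classical results. A group is 3-abelian if and only if it satisfies $[g,h,h]=1$ and its commutator subgroup has exponent dividing 3 (Levi \cite{le}, see also \cite{km}). In such a group the class is at most 3, the triple commutator is alternating, and the normal closure of each element is abelian \cite[Section 12.3]{ro}. The free Burnside group $B(3,3)$ of exponent 3 on three generators has order $3^7$, with lower central factors of orders $3^3,3^3,3$ \cite{lw}.

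\begin{exam}\label{burn} Anti-symmetric twists generating $B(3,3)$.
\end{exam}
Let $a_1,a_2,a_3$ be the free generators of $B(3,3)$, and let $L_i$ be the normal closure of $a_i$. It is an $\F_3$-space of dimension 4. Let $W$ be the exterior algebra over $\F_3$ on $\theta_1,\theta_2,\theta_3$, divided by $\theta_1\theta_2\theta_3$. The operators $[a_j,-]$ on $L_i$ anti-commute, and any product of three of them is zero. So $L_i$ is a $W$-module, with $\theta_j$ acting as $[a_j,-]$. The map
$$\rho_i:W\to L_i,\qquad \rho_i(w)=w\cdot a_i,$$
is surjective with kernel $\theta_iW$.

The units of $W$ with constant term 1 form a group of exponent 3. So there is a homomorphism $\lambda:B(3,3)\to W^\times$ with $\lambda(a_j)=1+\theta_j$. Through $\lambda$ the group acts on $W$ by left multiplication, and each $\rho_i$ is equivariant. We have
$$\lambda(\rho_i(w))=1+\theta_iw.$$
Indeed, both sides take sums to products, and they agree for $w=1$ and for $w$ of degree 2. For $w=\theta_j$ we get $\lambda([a_j,a_i])=1-2\theta_i\theta_j=1+\theta_i\theta_j$.

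Let $M=Hom(W,\F_3)$ and $G=M\rtimes B(3,3)$, a group of order $3^{14}$. Let $M_i\subset M$ be the annihilator of $\theta_iW$, identified with the dual of $L_i$ through $\rho_i$. For $m\in M$ the commutator $[m,\rho_i(w)]\in M$ is the function
\begin{equation}\label{mw}
w'\mapsto m(\theta_iww').
\end{equation}
It lies in $M_i$, and it vanishes if $m\in M_i$. So $A_i=M_i\times L_i$ is an abelian normal subgroup. Fix a primitive cube root of unity $\omega$ and put
$$\beta_i((m,l),(m',l'))=\omega^{m(l')-m'(l)}.$$
This symplectic form on $A_i$ is invariant under $B(3,3)$. It is invariant under $M$ because (\ref{mw}) is symmetric in $w,w'$: the product $\theta_i(ww'-w'w)$ has degree at least 3. Transport $\beta_i$ to a form $b_i$ on $\hat A_i$ along $a\mapsto\beta_i(-,a)$. Then $r_i(\beta_i(-,a))=a$. Let $R_i=F_{(A_i,b_i)}$ and $x_i=\overline{R_i}$. We claim that
\begin{equation}\label{triple}
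[x_1,x_2,x_3]\neq1.
\end{equation}

Let $B=[A_1,A_2]$ and let $c$ be the form (\ref{c}). Represent $[x_1,x_2]$ by a cubic automorphism $\phi=Ad\,u$ satisfying (\ref{value}) for $A=A_3$. By (\ref{act}) and part 2 of theorem \ref{main}, it suffices to show that $\phi\cdot R_3\ne R_3$. As $\phi$ preserves $A_3$, this means that $\phi$ does not preserve $\beta_3$.

A character $\chi\in\hat B$ trivial on $B\cap M$ extends to a character of $A_i/M_i$ for $i=1,2$, and $r_i$ maps this extension into $M$. Hence $c(\chi,\chi,-)=1$. By (\ref{value}) it follows that $[u,a]\in M$ for all $a\in A_3$. So $\phi$ preserves $M_3$ and is trivial on $A_3/M_3$. If $\phi$ preserved $\beta_3$, it would also be trivial on the dual group $M_3$.

Let $\chi$ be the character $(m,l)\mapsto\omega^{m(1)}$ of $B$, where $1$ is the unit of $W$. It extends to $A_i$ as $\beta_i(-,a_i)$, so $c(\chi,\chi,\xi)=\xi([a_1,a_2])$. Let $m\in M_3$ be the coefficient of $\theta_1\theta_2$. Since $[a_1,a_2]=\rho_2(\theta_1)$, formulas (\ref{value}) and (\ref{mw}) give
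$$\chi([u,m])=\chi([m,[a_1,a_2]])=\omega^{m(\theta_2\theta_1)}\neq1.$$
So $\phi(m)\neq m$, which proves (\ref{triple}).

The $x_i$ have order 3 and cubing is an endomorphism of $N(G)$. Hence $\langle x_1,x_2,x_3\rangle$ is a quotient of $B(3,3)$. The centre of $B(3,3)$ is generated by $[a_1,a_2,a_3]$, so by (\ref{triple}) the quotient is $B(3,3)$ itself.

\medskip
For a group $\Gamma$ with an automorphism $t$, let $\Gamma^t$ be the fixed subgroup. Let $[\Gamma,t]$ be the (normal) subgroup generated by all $t(\gamma)\gamma^{-1}$.

\begin{theo}\label{converse}
Let $\Gamma$ be a finite group with an automorphism $t$ such that $t^2=1$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] For some finite group $G$, there is a $t$-stable subgroup of $Aut_\Tw(k[G])$ with a $t$-equivariant homomorphism onto $\Gamma$.
\item[(b)] The group $[\Gamma,t]$ is 3-abelian.
\end{itemize}
In this case $G$ can be taken nilpotent. It can be taken of odd order if and only if $[\Gamma,t]$ has odd order.
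\end{theo}
\begin{proof}
The conditions on $[\Gamma,t]$ are necessary by theorem \ref{main}. For the converse, call $(\Gamma,t)$ {\em split} if there is a set $Y$ of elements inverted by $t$, stable under conjugation by $H=\Gamma^t$, such that $\langle Y\rangle$ is 3-abelian and $\Gamma=\langle Y\rangle H$.

Suppose first that $(\Gamma,t)$ is split. Let $n$ be the exponent of $\langle Y\rangle$. Put $n'=n$ for odd $n$, and $n'=2n$ otherwise. Let $x_0$ be the class of an anti-symmetric twist of order $n'$ on $(\Z/n')^2$. By (\ref{act}), $x_0^j=1$ implies $n\,|\,j$. Let $G_1$ be the product of $(\Z/n')^2$ and the group of example \ref{burn}.

The tensor product of twisted automorphisms gives a homomorphism
$$Aut_\Tw(k[G'])\times Aut_\Tw(k[G''])\to Aut_\Tw(k[G'\times G'']).$$
It maps $X(G')\times X(G'')$ into $X(G'\times G'')$. It is injective, as one sees by projecting a gauge transformation to $k[G']$ and $k[G'']$. So we may regard $x_0,x_1,x_2,x_3$ as elements of $X(G_1)$. Put
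$$J=Maps(Y,\{1,x_0,x_1,x_2,x_3\})\times H,\qquad G=G_1^J.$$
The diagonal action of $H$ on $J$ is free, and $H$ acts on $G$ by permuting factors. Non-trivial elements of $H$ move some irreducible representation, whereas invariant twists do not. So $H$ embeds in $Out(G)$ and meets $N(G)$ trivially.

For $y\in Y$ let $\tilde y\in X(G)$ have component $s(y)$ at $(s,h)\in J$. The map $y\mapsto\tilde y$ is $H$-equivariant. We claim that $\tilde y\mapsto y$ extends to a homomorphism $\langle\tilde Y\rangle\to\langle Y\rangle$. Enumerate $Y=\{y_1,y_2,\dots\}$. By the laws of 3-abelian groups any word can be brought to the form
$$\prod_iy_i^{a_i}\prod_{i<j}[y_i,y_j]^{b_{ij}}\prod_{i<j<l}[y_i,y_j,y_l]^{c_{ijl}}.$$
Suppose that it vanishes on the $\tilde y_i$, and hence under every substitution $s$. Sending $y_i$ to $x_0$ or $x_1$ and the other letters to 1 shows that $n$ and 3 divide $a_i$. Sending $y_i,y_j$ to $x_1,x_2$ then shows that $3\,|\,b_{ij}$. Sending $y_i,y_j,y_l$ to $x_1,x_2,x_3$ shows that $3\,|\,c_{ijl}$. The last two steps use (\ref{triple}). So the word vanishes in $\langle Y\rangle$, as claimed.

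We obtain a $t$-equivariant surjection $\langle\tilde Y\rangle\rtimes H\to\Gamma$. The group $G$ is nilpotent, and has odd order if $n$ is odd.

If $[\Gamma,t]$ is 3-abelian of odd order, then $(\Gamma,t)$ is split. Indeed, let $Y$ consist of the elements of $[\Gamma,t]$ inverted by $t$. Each $t(\gamma)\gamma^{-1}$ equals $y^{-2}$ for some $y\in Y$, and then $y^{-1}\gamma\in\Gamma^t$. This settles the odd order case.

It remains to embed any pair satisfying (b) into a split pair. The group $[\Gamma,t]$ is the product of an abelian 2-group and a group of odd order. The group $\Gamma$ embeds into the product of its quotients by these two factors, and a product of split pairs is split. So we may assume that $A=[\Gamma,t]$ is abelian. We write it additively. It is inverted by $t$, since its generators are.

Put $Q=\Gamma/A$ and embed the $Q$-module $A$ into a coinduced module $D=Maps(Q,(\Q/\Z)^m)$. As $H^2(Q,D)=0$, the embedding extends to a 1-cocycle $\mu:\Gamma\to D$. The map $\kappa(\gamma)=t(\gamma)\gamma^{-1}$ is also a 1-cocycle, and $\kappa+2\mu$ vanishes on $A$. As $H^1(Q,D)=0$ and $D$ is divisible, we can change $\mu$ by a coboundary so that $\kappa=-2\mu$. Then
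$$\mu(t(\gamma))=\kappa(\gamma)+\mu(\gamma)=-\mu(\gamma).$$
Let $D_0$ be the finite submodule generated by the values of $\mu$. The map $\gamma\mapsto(\mu(\gamma),\gamma A)$ embeds $\Gamma$ equivariantly into $D_0\rtimes Q$, with the involution $(d,q)\mapsto(-d,q)$. This pair is split, with $Y=D_0$.
\end{proof}

\section{Groups of even order}

We first construct a group $K$ without outer automorphisms, together with a triangular structure which cannot come from a twisted automorphism. We then assemble many copies of $K$ into a group with prescribed symmetry.

For $n=5,7$ let $L_n=\F_{2^n}^\times\rtimes Gal(\F_{2^n}/\F_2)$. It is a group of odd order, and $E_n=\F_{2^n}$ is an irreducible $L_n$-module with endomorphism ring $\F_2$. The group $L_n$ is the normaliser in $GL(E_n)$ of its characteristic subgroup $\F_{2^n}^\times$, so it is self-normalising. The dual module $E_n^*$ is $\F_{2^n}$ with $\lambda\in\F_{2^n}^\times$ acting as $\lambda^{-1}$. Since $-1$ is not a power of 2 modulo $2^n-1$, the modules $E_n$ and $E_n^*$ are not isomorphic, even over $\F_{2^n}^\times$.

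Write $E=E_5$, $L=L_5$ and $V=E\oplus E^*\oplus\F_2$. For $s\in E$ define an automorphism of $V$ by
$$g_s(\xi,\eta,\delta)=(\xi+s^2\eta+s\delta,\ \eta,\ \delta).$$
The map $s\mapsto g_s$ is an $L$-equivariant injective homomorphism. Put
$$U=V\rtimes\{g_s\},\qquad K=U\rtimes L,\qquad S=E_7\rtimes L_7.$$
The centre of $U$ is $Z=\{(\xi,0,0)\}$. The quotient $U/Z\simeq E^*\oplus\F_2\oplus E$ is a sum of three non-isomorphic irreducible $L$-modules. The preimages of $E^*$ and $E$ are the elementary abelian groups
$$A=\{(\xi,\eta,0)\},\qquad P=Z\times\{g_s\}.$$

\begin{lem}\label{complete}
The groups $K$ and $S$ have trivial centre, no outer automorphisms, and unique minimal normal subgroups $Z$ and $E_7$. The only normal subgroups of $K$ of order $2^{10}$ are $A$ and $P$.
\end{lem}
\begin{proof}
We have $C_K(Z)=U$. A minimal normal subgroup centralises $Z$, so it lies in $U$, meets the centre of $U$, and equals $Z$. As $Z$ is not central in $K$, the centre of $K$ is trivial. A normal subgroup of order $2^{10}$ lies between $Z$ and $U$, so it is $A$ or $P$.

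Let $\alpha\in Aut(K)$. We change it by inner automorphisms. By the Schur--Zassenhaus theorem we can make $\alpha(L)=L$. As $L$ is self-normalising in $GL(Z)$, we can also make $\alpha$ trivial on $Z$, and hence on $L$. Then $\alpha$ acts on $U/Z$ as an automorphism of $L$-modules, so it acts trivially. Thus $x\mapsto\alpha(x)x^{-1}$ is an element of $Hom_L(U/Z,Z)=\F_2$. The non-zero element corresponds to conjugation by $(0,0,1)\in V$.

The argument for $S$ is the same, with $E_7$ in place of both $U$ and $Z$.
\end{proof}

Label the characters of $A$ by pairs $(x,y)\in\F_{32}^2$, with $(x,y)$ standing for $(\xi,\eta,0)\mapsto(-1)^{Tr(x\xi+y\eta)}$. Let $J\in k[A]^{\otimes2}$ be the twist
$$J((x,y),(x',y'))=(-1)^{Tr(xy')}.$$
It is invariant under $VL$. Since $(x,y)^{g_s}=(x,y+s^2x)$, conjugation by $g_s\otimes g_s$ multiplies $J$ by the symmetric form $(-1)^{Tr(s^2xx')}$. Hence $R=J_{21}J^{-1}$ is invariant and belongs to $\cT(K)$. It follows that $k[K]_J$ is cocommutative. So it is the group algebra of a group $K'$ of order $|K|$. This is an instance of the construction in \cite{da1,eg,ik}.

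\begin{lem}\label{noniso}
The group $K'$ is solvable and is not isomorphic to $K$.
\end{lem}
\begin{proof}
Choose $c_s\in k[Z]$ with $(\partial c_s)(x,x')=(-1)^{Tr(s^2xx')}$. The elements of $VL$ and the elements $c_sg_s$ are group-like in $k[K]_J$. The $|K|$ products $hc_sg_s$, $h\in VL$, are distinct, so they exhaust $K'$. Thus
$$P'=K'\cap k[P]=\{zc_sg_s\ |\ z\in Z,\ s\in E\}$$
is an abelian subgroup of order $2^{10}$. It is normalised by $VL$, and $K'=VL\cdot P'$. So $P'$ is normal and $K'$ is solvable.

Putting $x'=x$ gives $c_s(x)^2=(-1)^{Tr(s^2x^2)}=(-1)^{Tr(sx)}$. Hence $(c_sg_s)^2=c_s^2=(s,0,0)$, and $P'$ has exponent 4. By lemma \ref{complete} the group $K$ has no such normal subgroup.
\end{proof}

Fix a finite group $\Gamma$. The next lemma is a variant of Frucht's use of the Cayley colour graph \cite{fr}.

\begin{lem}
There are a non-empty finite free $\Gamma$-set $I$ and a family $\cE$ of non-empty subsets of $I$ such that the permutations of $I$ preserving $\cE$ are exactly the elements of $\Gamma$.
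\end{lem}
\begin{proof}
Let $\Gamma=\{1,\gamma_1,\dots,\gamma_{n-1}\}$ act on $I=\Gamma\times\{1,\dots,n\}$ by left translations. Let $\cE$ consist of the following sets, for $h\in\Gamma$:
$$e(h,j)=\{h\}\times\{1,\dots,j\}\quad(1\leq j\leq n),\qquad e(h,n)\cup e(h\gamma_j,j)\quad(1\leq j<n).$$
A permutation preserving $\cE$ respects sizes and inclusions. The sets of the first kind force it to be $(h,j)\mapsto(\tau(h),j)$ for some $\tau$. Those of the second kind give $\tau(h\gamma_j)=\tau(h)\gamma_j$. So $\tau$ is a left translation.
\end{proof}

The group $K$ acts transitively on $\Sigma=E\setminus\{0\}$ through its quotient $L$. The stabiliser of the point 1 fixes no other point. Put
$$\Omega=\bigsqcup_{e\in\cE}\Sigma^e,\qquad G=S^\Omega\rtimes K^I.$$
Here $K^I$ acts on $\Sigma^e$ coordinatewise through $K^e$, and on $S^\Omega$ by permuting the factors. Note that $U^I$ centralises $S^\Omega$. The group $\Gamma$ acts compatibly on $I$ and $\Omega$, and hence on $G$. Since $S$ is generated by elements of order 7 and $|K|=2^{16}\cdot5\cdot31$, the subgroup $S^\Omega$ is generated by all elements of order 7 in $G$.

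\begin{prop}\label{out}
The map $\Gamma\to Out(G)$ is an isomorphism.
\end{prop}
\begin{proof}
It is injective, because $\Gamma$ permutes the factors of $K^I$ faithfully. By lemma \ref{complete} the groups $K$ and $S$ are directly indecomposable with trivial centre. By the Krull--Remak--Schmidt theorem, automorphisms of $K^I$ and $S^\Omega$ permute the factors. So they are permutations of coordinates, up to inner automorphisms.

Let $\alpha\in Aut(G)$. It preserves $S^\Omega$. After a change by inner automorphisms, it acts on $G/S^\Omega=K^I$ by a permutation $\tau$ of $I$, and on $S^\Omega$ by a permutation $\pi$ of $\Omega$. They satisfy $\pi(gw)=\tau(g)\pi(w)$ for $g\in K^I$, $w\in\Omega$.

The orbits of $K^I$ in $\Omega$ are the sets $\Sigma^e$, and the factors acting non-trivially on $\Sigma^e$ are those indexed by $e$. So $\tau$ preserves $\cE$ and belongs to $\Gamma$. We may therefore assume that $\tau=1$. Then $\pi$ commutes with $K^I$ and preserves every orbit. The stabiliser of a point fixes no other point of its orbit, so $\pi=1$. Now for $g\in G$ the element $\alpha(g)g^{-1}$ lies in $S^\Omega$ and centralises it. Hence $\alpha=\id$.
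\end{proof}

For $T\subset I$ let $J_T$ and $R_T$ be the products of the copies of $J$ and $R$ in the factors of $K^I$ indexed by $T$.

\begin{prop}\label{tri}
The map $T\mapsto R_T$ is a $\Gamma$-equivariant bijection from the set of subsets of $I$ onto $\cT(G)$.
\end{prop}
\begin{proof}
Only surjectivity needs proof. Let $B$ be an abelian normal subgroup of $G$ with an invariant non-degenerate alternating form. In particular $B\simeq\hat B$ as a $G$-module.

The projection of $B$ to a factor $K$ is trivial or contains $Z$. Being abelian, it lies in $C_K(Z)=U$. So $B\subset S^\Omega\times U^I$. In the same way the projection of $B$ to a factor $S$ is trivial or equal to $E_7$, and this factor centralises the kernel of the projection. In the second case $E_7$ would be the only non-trivial composition factor of the $S$-module $B$, contrary to self-duality. So $B\subset U^I$.

Let $\Phi_i$ be the subgroup $\F_{32}^\times$ of the $i$-th factor $K$. Put $B_i=[B,\Phi_i]$, and let $B'$ be the subgroup of $B$ fixed by all $\Phi_i$. The subgroup $B_i$ lies in the $i$-th factor. As the $\Phi_i$ have odd order, $B$ is the orthogonal sum of $B'$ and the $B_i$. So $B_i$ is a self-dual $\Phi_i$-module with no trivial composition factors.

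The non-trivial composition factors of $U$ under $\Phi_i$ are $E,E,E^*$. Hence $B_i$ is trivial or has factors $E,E^*$. In the second case $B$ meets the $i$-th factor $K$ non-trivially, so it contains its subgroup $Z=[Z,\Phi_i]$. Then $B_i/Z=E^*$, that is, $B_i=A$.

Thus all $B_i$ are normal in $G$, and so is their orthogonal complement $B'$. It meets the centre $Z^I$ of $U^I$ trivially, so $B'=1$. Finally, $A=E\oplus E^*$ has only one non-trivial $L$-invariant alternating form, the one giving $R$.
\end{proof}

\begin{theo}\label{univ}
Let $\Gamma$ be a finite group and $H$ a subgroup. There are a finite solvable group $G'$ of order coprime to 3 and an isomorphism $Aut_\Tw(k[G'])\simeq\Gamma$ which maps $Out(G')$ onto $H$.
\end{theo}
\begin{proof}
For $T\subset I$ the Hopf algebra $k[G]_{J_T}$ is the group algebra of
$$G_T=S^\Omega\rtimes K_T,\qquad K_T=(K')^T\times K^{I\setminus T}.$$
Indeed, $A^I$ centralises $S^\Omega$, so all these elements are group-like, and there are $|G|$ of them. The group $G_T$ is solvable, and the prime divisors of its order are $2,5,7,31,127$.

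We show that $Aut_\Tw(k[G])=Out(G)$. Let $(f,F)$ be a twisted automorphism. By proposition \ref{tri} we have $F_{21}F^{-1}=R_T=(J_T)_{21}J_T^{-1}$ for some $T$. So $J_T^{-1}F$, which is a twist on $k[G_T]$, is symmetric. By (F1) there are isomorphisms of Hopf algebras $k[G_T]\simeq k[G]_F\simeq k[G]$. Hence $G_T\simeq G$. Dividing by the subgroups generated by the elements of order 7, we get $K_T\simeq K^I$.

If $T$ were non-empty, $K'$ would be a direct factor of $K^I$ of order $|K|$. By the Krull--Remak--Schmidt theorem it would be isomorphic to $K$, contrary to lemma \ref{noniso}. So $T$ is empty and $F$ is symmetric. By proposition \ref{out} we conclude that $Aut_\Tw(k[G])=\Gamma$.

For any $T$, the pair $(\id,J_T)$ is a twisted isomorphism from $k[G_T]$ to $k[G]$. Conjugation by it identifies $Aut_\Tw(k[G_T])$ with $\Gamma$. It also identifies $\cT(G_T)$ with $\cT(G)$ equivariantly, taking $1$ to $R_T$. So $Out(G_T)$, the stabiliser of $1$, corresponds to the stabiliser of the subset $T$ in $\Gamma$. Choose $i\in I$ and put $T=Hi$. As $\Gamma$ acts freely on $I$, this stabiliser is $H$. Take $G'=G_T$.
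\end{proof}

Every non-trivial element of $\Gamma$ moves an irreducible representation of $G$. So in these examples all invariant twists have trivial class, and $N(G')=1$. In particular the hypothesis on the prime 2 in part 2 of theorem \ref{main} cannot be dropped.

\end{document}
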